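\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{question*}{Question}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Dilation surfaces with a lattice Veech group]
{Dilation surfaces with a lattice Veech group are translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every $\SL(2,\R)$-invariant probability measure on a stratum of dilation surfaces is concentrated on translation surfaces. As a corollary, a dilation surface whose Veech group is a lattice is a translation surface. This settles a question left open by Duryev, Fougeron and Ghazouani.
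\end{abstract}

\maketitle

\section{Introduction.}

A dilation surface is a closed surface with cone points whose changes of charts have the form $z\mapsto\lambda z+b$ with $\lambda>0$. These structures are among the affine surfaces studied by Veech in \cite{V2}, and their directional foliations suspend affine interval exchange transformations. The group $\SL(2,\R)$ acts on their moduli spaces. The stabilizer of a surface is called its Veech group.

When the holonomy is trivial we recover translation surfaces, whose theory rests on finite invariant measures. Veech discovered in \cite{V1} that non-arithmetic lattices occur as Veech groups, and all invariant probability measures are described in \cite{EM}. Much less is known when the holonomy is not trivial. Invariant measures in the Lebesgue class have been constructed on some moduli spaces (see \cite{Gh} and \cite{AS}), and Veech groups were first studied by Duryev, Fougeron and Ghazouani in \cite{DFG}. They prove that in genus at least two these groups are discrete, apart from an explicit family. They also show that a \emph{hyperbolic} closed geodesic, that is, one with non-trivial holonomy, prevents the Veech group from being a lattice. This leaves the following question, which to our knowledge has remained open.

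\begin{question*}
Can the Veech group of a dilation surface with non-trivial holonomy be a lattice?
\end{question*}

Every dilation surface has closed geodesics \cite{BGT}, but it is not known that one of them must be hyperbolic. The topology of the affine group gives no immediate obstruction either. On the Eierlegende Wollmilchsau there are non-zero cohomology classes which vanish on all closed geodesics and are fixed by a finite index subgroup of the affine group (see \cite{HS}, \cite{MY}). One could hope to use such a class as a holonomy.

Our approach comes from Fougeron's work \cite{Fg} on strata with many poles, which builds on \cite{CM} and \cite{YZ}. Over a Teichm\"uller curve, the normal bundle of a zero of the differential has a degree which depends only on the cone angle. Filtering a direct image by the order of vanishing along that zero gives graded pieces of known degree, and these control the degree of the direct image. We apply this idea to differentials twisted by a unitary character. A dilation structure defines a line of such differentials, and this line is isomorphic to one graded piece. Hence it has the same degree as for a translation surface. Non-trivial holonomy, on the other hand, makes its curvature strictly smaller. This leads to a statement about all invariant measures.

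\begin{theorem*}
Let $\nu$ be an $\SL(2,\R)$-invariant probability measure on a stratum of dilation surfaces with at least one singular or marked point. Then $\nu$-almost every surface is a translation surface.
\end{theorem*}

\begin{corollary*}
If the Veech group of a dilation surface with at least one singular or marked point is a lattice, then it is a translation surface. In particular this holds for every dilation surface of genus at least two.
\end{corollary*}

We allow the holonomy around the singular points to be non-trivial. Only one graded piece of the filtration is needed, and no count of Weierstrass gaps. The difficulty lies elsewhere. The argument of \cite{Fg} uses that the orders of the zeros are preserved at the cusps, whereas we have no compactification and no information on the tails of $\nu$. A flat geometric estimate, Lemma \ref{area}, takes the place of this fact.

Both hypotheses of the Theorem are necessary. The Hopf torus $\C^*/(z\sim2z)$ has no singular point and is fixed by the whole of $\SL(2,\R)$. Once the point $1$ is marked, it is still fixed by the upper triangular matrices with positive diagonal. We do not prove that non-trivial holonomy always produces a hyperbolic closed geodesic.

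\section{Background material.}

\subsection*{Strata.}
Write the points of the universal cover of $\C^*$ as $z=e^{\rho+i\vartheta}$ with $(\rho,\vartheta)\in\R^2$. Let $\alpha=N+is$, with $N\geq1$ an integer and $s\in\R$. The cone $C_\alpha$ is the quotient of this cover by
$$(\rho,\vartheta)\mapsto(\rho-2\pi s,\ \vartheta+2\pi N).$$
The coordinate $u=z^{1/\alpha}$ identifies $C_\alpha$ with $\C^*$, and we call $u=0$ the apex. The function $t=\rho+s\vartheta/N$ is well defined on $C_\alpha$ and is a positive multiple of $\log|u|$.

A dilation surface $x$ consists of a closed connected oriented surface $X$, a non-empty set $\Sigma=\{Z_1,\dots,Z_n\}\subset X$, and an atlas on $X\setminus\Sigma$ whose changes of charts are dilations $z\mapsto\lambda z+b$, $\lambda>0$. We require a punctured neighbourhood of $Z_j$ to be isomorphic to one of the apex of $C_{\alpha_j}$, where $\alpha_j=N_j+is_j$. The germ of such an isomorphism, going from the cone to $X$, is called a \emph{frame} at $Z_j$. Two frames differ by a map $(\rho,\vartheta)\mapsto(\rho+\rho_0,\vartheta+2\pi k)$. Marked points correspond to $\alpha_j=1$.

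By Gauss--Bonnet, $\sum(\alpha_j-1)=2g-2$. Thus $g\geq1$ and $X\setminus\Sigma$ is a hyperbolic Riemann surface. In particular it receives no non-constant holomorphic map from $\C$ or $\C^*$.

The logarithms of the dilation ratios define the holonomy class $c\in H^1(X\setminus\Sigma,\R)$. We say that $x$ is a translation surface if $c=0$. The stratum $\D$ is the moduli space of dilation surfaces with given $\alpha_1,\dots,\alpha_n$, with its usual topology (see \cite{V2}, \cite{ABW}). Saddle connections and compact pieces of charts persist under small deformations, so the functions and sets defined below are Borel.

By an \emph{immersion} we mean a map from an open subset of $\C$, or of a cone, to $X\setminus\Sigma$ which is a dilation in charts. Two immersions of a connected set which agree near a point are equal. Suppose that an immersion $\iota$ of a convex set takes the same value at $z_1\neq z_2$. Then $[z_1,z_2]$ is sent to a closed geodesic, whose holonomy is the ratio of the derivatives of $\iota$ at these two points. If this ratio is $1$, then $\iota(z+z_2-z_1)=\iota(z)$ wherever both sides are defined.

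\subsection*{Teichm\"uller disks.}
A matrix $M\in G=\SL(2,\R)$ acts by composition with the charts. It preserves $X$ and $c$. The linear map $M$ is a complex multiple of $z\mapsto z+\zeta\bar z$ for a unique $\zeta$ in the unit disk. The complex structure of $Mx$ depends only on $\zeta$, and we denote it by $X_\zeta$. Its Beltrami differential $\zeta\,d\bar z/dz$ is holomorphic in $\zeta$. By \cite{Be}, the holomorphic differentials on $X_\zeta$ with prescribed $a$-periods therefore have integrals along fixed paths which are holomorphic in $\zeta$.

Let $k_\theta$ be the rotation of angle $\theta$, and let $\mu$ be the law of $\operatorname{diag}(e,e^{-1})\,k_\theta$ for $\theta$ uniform. The image of $\mu$ in the disk is the uniform measure on the circle $|\zeta|=\tanh1$.

A \emph{cocycle} is a real Borel function satisfying $\gamma(M'M,x)=\gamma(M',Mx)+\gamma(M,x)$, where $M,M'$ belong to $G$ or to its universal cover $\widetilde G$. We call it \emph{bounded} if it is bounded uniformly in $x$ when $M$ stays in a compact set. If $\nu$ is an invariant probability measure, the integral of a bounded cocycle is a homomorphism from $\widetilde G$ to $\R$. Since $\widetilde G$ is perfect,
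\begin{equation}\label{mean}
\int\gamma(M,x)\,d\nu(x)=0\qquad\text{for every }M.
\end{equation}

\subsection*{The normal bundle of a zero.}
Given a frame $\kappa$ at $Z_j$, let $r_j=r_j(x,\kappa)$ be the largest number such that $\kappa$ extends to an injective immersion of $\{t<\log r_j\}$. It is finite because $X\setminus\Sigma$ is hyperbolic. The group $\widetilde G$ acts on $C_{\alpha_j}$ and commutes with the changes of frames, and $\kappa M^{-1}$ is a frame for $Mx$. Hence
$$\beta_j(M,x)=\log r_j(Mx,\kappa M^{-1})-\log r_j(x,\kappa)$$
is a cocycle which does not depend on $\kappa$.

\begin{lemma}\label{normal}
The cocycles $\beta_j$ are bounded. If $\D$ carries an invariant probability measure, then $s_j=0$ for all $j$.
\end{lemma}

\begin{proof}
The function $t\circ M-t$ depends only on $\vartheta$ and is periodic. Its supremum norm is locally bounded in $M$ and bounds $|\beta_j(M,x)|$. For a rotation we have $t\circ k_\theta=t+s_j\theta/N_j$, so $\beta_j(k_\theta,x)=s_j\theta/N_j$. By \eqref{mean}, $s_j=0$.
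\end{proof}

When $s_j=0$ we have $t=\log|z|$, and $\beta_j$ is a cocycle on $G$. The radius $r_j$ then defines a metric on the $N_j$-th power of the cotangent line at $Z_j$. Formula \eqref{mean} for $\beta_j$ is our substitute for the self-intersection formula $Z_j^2=-\chi/(2N_j)$ on a Teichm\"uller curve of Euler characteristic $-\chi$, which is the starting point of \cite{CM} and \cite{Fg}.

\section{Invariant measures}

From now on $\nu$ is an invariant probability measure on $\D$. By Lemma \ref{normal}, $c$ belongs to $H^1(X,\R)$. The developing map is thus defined on the universal cover $\widetilde X$ of the closed surface, and a deck transformation $\delta$ multiplies $dz$ by $e^{c(\delta)}$.

Let $\eta$ be the holomorphic differential on $X$ whose real part represents $c$. Let $E(x)=\frac i2\int_X\eta\wedge\bar\eta$, and let $F$ be a primitive of $\eta$ on $\widetilde X$. Deck transformations multiply
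$$\omega=e^{-F}dz$$
by constants of modulus one. So $\omega$ is a holomorphic differential on $X$ with values in a flat unitary line bundle, well defined up to a constant factor.

Filter the space of such differentials by the order of vanishing at $Z_j$. The graded piece of order $N_j-1$ is the $N_j$-th power of the cotangent line at $Z_j$, up to a unitary factor, and $\omega$ generates it. Indeed, in a frame $\omega=(\ell_j+O(u))\,dz$ with $\ell_j\neq0$. The number $\sigma_j=\log(|\ell_j|r_j)$ does not depend on the frame. We compare the $L^2$ norm of $\omega$ with the norm of its leading coefficient by setting
$$\Phi(x)=\log\int_X|\omega|^2-2\sigma_1 ,$$
and we introduce the cocycle
\begin{equation}\label{defa}
a(M,x)=\Phi(Mx)-\Phi(x)+2\beta_1(M,x).
\end{equation}

Fix a frame at $Z_1$ and the developing map which extends it near a lift $\widetilde Z_1$. Let $dA$ be the corresponding area form, and $\Omega\subset\widetilde X$ a compact fundamental polygon containing $\widetilde Z_1$. Let $\eta_\zeta$ be the differential attached to $X_\zeta$, and $F_\zeta$ its primitive vanishing at $\widetilde Z_1$. With these choices $\ell_1=1$ along the whole orbit. Since $M$ preserves $dA$, we obtain
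\begin{equation}\label{formula}
a(M,x)=\log\int_\Omega\bigl|e^{-F_\zeta}\bigr|^2dA-\log\int_\Omega\bigl|e^{-F_0}\bigr|^2dA.
\end{equation}

We will see that \eqref{formula} is subharmonic in $\zeta$, and harmonic only if $c=0$. On the other hand, \eqref{defa} will force it to be harmonic once $\Phi$ is under control. The first lemma is the argument of Kontsevich and Forni on the Hodge norm (see \cite{K}, \cite{Fo}, \cite{AEM}), which does not use that the disk is a Teichm\"uller geodesic.

\begin{lemma}\label{flat}
For almost every $x$, the class $[\eta_\zeta]\in H^1(X,\C)$ does not depend on $\zeta$. In particular $E$ is constant on the orbit of $x$.
\end{lemma}

\begin{proof}
We may assume that $c\neq0$ almost everywhere. Choose an orthonormal basis of $H^{1,0}(X_0)$, and complete it by its conjugate. In these coordinates $H^{1,0}(X_\zeta)=\{(w,\Pi w)\}$, where $\Pi(\zeta)=\zeta B+O(\zeta^2)$ is a holomorphic symmetric matrix. Write $[\eta_0]=(v,0)$ and $[\eta_\zeta]=(w,\Pi w)$. For this computation we rescale $c$ so that $|v|=1$. The real parts agree, so $w+\overline{\Pi w}=v$, and
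$$w=v-\overline{\Pi v}+\overline\Pi\,\Pi v+O(|\zeta|^3).$$
Consequently
$$E=|w|^2-|\Pi w|^2=1-2\Re(v^T\Pi v)+2|\Pi v|^2+O(|\zeta|^3),$$
and at $\zeta=0$,
$$\partial_\zeta\partial_{\bar\zeta}\log E=2|Bv|^2-|v^TBv|^2\geq|Bv|^2 .$$
Moreover the derivative of $[\eta_\zeta]$ at $0$ vanishes if $Bv=0$. The same holds at every point of the disk. Thus $\log E$ is subharmonic, and if it is harmonic then $[\eta_\zeta]$ is constant.

Now $E$ is the least Dirichlet energy of a closed form in the class $c$, so $E(Mx)\leq\|M\|^2E(x)$. Hence $\log E(Mx)-\log E(x)$ is a bounded cocycle. Its $\mu$-average is non-negative by subharmonicity, and has integral zero by \eqref{mean}. For almost every $x$ the function $\log E$ is therefore harmonic on $|\zeta|<\tanh1$. Being real analytic, it is harmonic on the whole disk.
\end{proof}

To bound $\Phi$ we use immersed disks, as in the construction of Delaunay decompositions in \cite{MS} and \cite{DFG}. Geodesics of a dilation surface need not be complete, so we first describe how an immersion can fail to extend.

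\begin{lemma}\label{boundary}
Let $\iota$ be an immersion of a convex open set $U\subset\C$. Let $z_0\in\partial U$ lie on the boundary of a disk contained in $U$. Then one of the following holds.
\begin{itemize}
\item[(a)] The map $\iota$ extends to an immersion near $z_0$.
\item[(b)] Near $z_0$ we have $\iota(z)=\kappa(z-z_0)$, for a frame $\kappa$ at some $Z_j$.
\item[(c)] There are points $w_k\to z_0$ of $U$ with the same image, at which the derivative of $\iota$, read in a fixed chart, tends to infinity.
\end{itemize}
In case \textup{(c)} the surface has a hyperbolic closed geodesic.
\end{lemma}

\begin{proof}
Take $z_k\to z_0$ along the radius of the disk, such that $\iota(z_k)$ converges to some $q\in X$. The open disk of centre $z_k$ and radius $\delta_k=|z_k-z_0|$ lies in $U$.

Assume $q\notin\Sigma$, and let $\psi$ be an immersion of a disk $\{|y|<\varepsilon\}$ with $\psi(0)=q$. For large $k$ there is a dilation $A_k$, of ratio $\lambda_k$, such that $y_k=A_k(z_k)\to0$ and $\iota=\psi\circ A_k$ wherever both sides are defined. If $\lambda_k\delta_k<\varepsilon/2$ for infinitely many $k$, then one of the maps $\psi\circ A_k$ is defined at $z_0$, which gives (a). Otherwise $\lambda_k\to\infty$. The point $w_k=A_k^{-1}(0)$ is then at distance $|y_k|/\lambda_k<\delta_k$ from $z_k$ for large $k$, which gives (c).

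Assume $q\in\Sigma$. Write $\iota(z_k)=\kappa(y_k)$ in a frame at $q$, and let $\lambda_k$ be the ratio of $\kappa^{-1}\circ\iota$ at $z_k$. Since $\iota$ avoids $\Sigma$, we have $\lambda_k\delta_k\leq|y_k|\to0$. So for large $k$, the segment $[z_k,z_0)$ corresponds to a short segment of the cone. This segment accumulates at the apex, hence is radial and ends there. This gives (b).

In case (c), the segment joining two points $w_k$ with different derivatives is sent to a hyperbolic closed geodesic.
\end{proof}

Fix a frame at $Z_j$. We call \emph{admissible} an open round disk in $C_{N_j}$ which has the apex on its boundary and on which the frame extends to an immersion. Let $R_j\in[r_j/2,\infty]$ be the supremum of the radii of these disks, and put
$$m(x)=\sum_{j=1}^n\log(2R_j/r_j)\geq0 .$$
This does not depend on the frames. The image under $M$ of a disk of radius $R$ is an ellipse. At each of its boundary points, it contains a tangent disk of radius $R\|M\|^{-3}$. Hence $R_j$ changes by a factor at most $\|M\|^3$, while $r_j$ changes by a factor at most $\|M\|$. So the finiteness of $m$ is an invariant property, and where it holds,
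\begin{equation}\label{lip}
|m(Mx)-m(x)|\leq4n\log\|M\|.
\end{equation}

The first assertion of the next lemma is a version for measures of the obstruction found in \cite{DFG}.

\begin{lemma}\label{nohyp}
Almost every $x$ has no hyperbolic closed geodesic and satisfies $m(x)<\infty$.
\end{lemma}

\begin{proof}
The directions at $Z_j$ form a circle of length $2\pi N_j$. Let $S_j$ be the set of directions of saddle connections issued from $Z_j$. We first show that $S_j$ is almost surely empty or dense. Let $\Lambda(x)\subset\R\mathbb P^1$ be the projection of the topological boundary of $\overline{S_j}$. It is closed and nowhere dense, and $\Lambda(Mx)=M\Lambda(x)$. The group $G$ is transitive on open arcs with distinct endpoints. So the measure of $\{x:\Lambda(x)\cap I=\emptyset\}$ is the same for all such arcs $I$, and for nested arcs these events agree up to a null set. Therefore $\Lambda(x)$ almost surely avoids either all arcs with rational endpoints or none of them. As it is nowhere dense, it is empty. This proves the claim, and we take $x$ satisfying it for all $j$.

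Suppose that $x$ has a hyperbolic closed geodesic, of ratio $\lambda\neq1$. On one side of it we get an immersion $\iota$ of a sector $0<\vartheta<\vartheta_0$ with $\iota(\lambda z)=\iota(z)$. Take $\vartheta_0$ maximal. If $\vartheta_0=\infty$, the quotient of the sector is a punctured disk. By the big Picard theorem, its map to $X$ extends across the puncture. The geodesic is then null-homotopic in $X$, which is impossible since $c$ does not vanish on it. So $\vartheta_0<\infty$.

We apply Lemma \ref{boundary} at the points of the ray $\vartheta=\vartheta_0$. The rays of the sector are sent to homotopic closed geodesics. Two of them with non-parallel directions are disjoint, since all their intersections would have the same sign. This excludes (c). By maximality of $\vartheta_0$, and compactness of the ray modulo $\lambda$, not all points satisfy (a). So some point $z_0$ satisfies (b), say at $Z_j$, and so does $\lambda z_0$. The part of the ray between $z_0$ and the next such point is a saddle connection, so $S_j\neq\emptyset$. But the half-lines issued from $z_0$ with direction slightly smaller than $\vartheta_0$ stay in the sector forever. Hence $S_j$ is not dense, a contradiction.

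It remains to bound $R_j$. Consider the largest disk $\{|z|<R\}$ of the cone on which a frame at $Z_j$ extends to an immersion. Its radius is finite because $X\setminus\Sigma$ is hyperbolic. Case (c) of Lemma \ref{boundary} is now excluded, so by maximality some boundary point satisfies (b). Thus $S_j$ is non-empty, hence dense. Choose finitely many saddle connections such that every direction at $Z_j$ is within $\pi/3$ of one of them. An admissible disk of radius $R'$ contains the open radial segment of length $R'$ in one of these directions. So $R'$ is at most the largest of their lengths.
\end{proof}

We can now show that the leading coefficient of $\omega$ is not too small compared with its norm.

\begin{lemma}\label{area}
For each $E_0$ there is a constant $C$, depending only on $E_0$ and on the stratum, with the following property. If $x$ satisfies the conclusions of Lemmas \ref{flat} and \ref{nohyp} and $E(x)\leq E_0$, then
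$$\Phi(x)\leq C\,(1+m(x)).$$
\end{lemma}

\begin{proof}
In this proof the value of $C$ may change from line to line.

We first note that $\eta$ has zero period on every closed geodesic. Such a geodesic is not hyperbolic, so it covers the core of an embedded Euclidean cylinder, of circumference $w$ and height $h$. By Cauchy--Schwarz, the period $\pi_0$ of $\eta$ on the core satisfies $|\pi_0|^2h/w\leq E$. Along the orbit of $x$, both $\pi_0$ and $E$ are constant, while $h/w$ is unbounded. Hence $\pi_0=0$.

Next, let $\iota$ be an immersion of the disk $\{|z|<R\}$, and write $\iota^*\eta=f(z)\,dz$. We claim that
\begin{equation}\label{grad}
|f(0)|\leq5\sqrt E/R .
\end{equation}
If $\iota$ is injective on $\{|z|<R/8\}$, this follows from the mean value inequality for $|f|^2$. If not, since there is no hyperbolic closed geodesic, $\iota$ is invariant under a translation of length at most $R/4$. Take a shortest one. After a rotation of the coordinate it is $z\mapsto z+w$ with $0<w\leq R/4$, and $\iota$ extends by periodicity to the strip $|\Im z|<R/2$.

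The induced map on the quotient cylinder is injective. Indeed, any further identification is again a translation. A real one is a multiple of $w$ by minimality. A non-real one would extend $\iota$ to a doubly periodic immersion of $\C$, which is impossible. As the period of $\eta$ vanishes, $f=\sum_{k\neq0}f_ke^{2\pi ikz/w}$. Integrating $|f|^2$ over the cylinder and using $\sinh y\geq y^3/6$, we get
$$E\ \geq\ \sum_{k\neq0}|f_k|^2\,\frac{w^2}{2\pi|k|}\sinh\frac{2\pi|k|R}{w}\ \geq\ \frac{2\pi^2R^3}{3w}\sum_{k\neq0}k^2|f_k|^2 .$$
By Cauchy--Schwarz, $|f(0)|^2\leq Ew/(2R^3)$. This proves \eqref{grad}.

Fix a frame at $Z_j$, and let $V_j\subset C_{N_j}$ be the set of centres of admissible disks. The frame extends along rays to the union of these disks. The disk $\{|z|<r_j\}$ is embedded, and there $F$ is a holomorphic function of $u$ with Dirichlet integral at most $E_0$. Hence $|F-F(Z_j)|\leq C$ on $\{|z|\leq r_j/2\}$. Now let $y\in V_j$. A point of the segment from the apex to $y$, at distance $\tau$ from the apex, is the centre of an admissible disk of radius $\tau$. By \eqref{grad}, $|F'|\leq5\sqrt{E_0}/\tau$ at this point. Integrating from $r_j/2$ to $|y|\leq R_j$, we find
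\begin{equation}\label{osc}
\Bigl|\,\log\Bigl|\frac\omega{dz}(y)\Bigr|-\log|\ell_j|\,\Bigr|\leq C(1+m)\qquad\text{for all }y\in V_j.
\end{equation}

For $p\in X\setminus\Sigma$ and a chart at $p$, let $d(p)$ be the radius of the largest disk centred at $p$ on which the inverse of the chart extends to an immersion. This radius is finite. By Lemma \ref{boundary} and maximality, some boundary point of that disk satisfies (b). So the disk is admissible, and the images of the sets $V_j$ cover $X\setminus\Sigma$. With \eqref{osc} this gives
\begin{equation}\label{cover}
\int_X|\omega|^2\ \leq\ \sum_j\pi N_jR_j^2\,|\ell_j|^2e^{C(1+m)}\ \leq\ \sum_je^{2\sigma_j+C(1+m)}.
\end{equation}

It remains to compare the $\sigma_j$. The function
$$\sigma(p)=\log\bigl(d(p)\,|\omega/dz|(p)\bigr)$$
does not depend on the chart, and it is continuous because $d$ is Lipschitz in charts. If $p$ lies in the disk $\{|z|<r_j/2\}$ at $Z_j$, then the largest disk centred at $p$ touches $Z_j$ and no other singular point. So these $n$ disks are pairwise disjoint, and the complement $X'$ of the disks $\{|z|<r_j/4\}$ is connected. Every $p\in X'$ is the image of some $y\in V_j$ with $r_j/4\leq|y|\leq R_j$, and $d(p)=|y|$ in that frame. By \eqref{osc},
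$$|\sigma(p)-\sigma_j|\leq C(1+m).$$
Each index $j$ occurs, as we see by taking $|y|=r_j/4$. Thus the interval $\sigma(X')$ is covered by $n$ intervals of radius $C(1+m)$ centred at the $\sigma_j$, and it meets all of them. Hence $|\sigma_j-\sigma_1|\leq C(1+m)$ for every $j$, and \eqref{cover} concludes the proof.
\end{proof}

We now prove the Theorem. Suppose that $c\neq0$ on a set of positive measure. Restricting $\nu$ to an invariant subset and normalizing it, we may assume that every surface under consideration satisfies $0<E\leq E_0$ and the conclusions of Lemmas \ref{flat} and \ref{nohyp}.

Since $[\eta_\zeta]$ is constant, $F_\zeta(p)$ is holomorphic in $\zeta$ for each $p\in\widetilde X$. Hence $v(\zeta)=e^{-F_\zeta}$ is a holomorphic map to $L^2(\Omega,dA)$, and
\begin{equation}\label{curv}
\partial_\zeta\partial_{\bar\zeta}\log\|v\|^2=\frac{\|v\|^2\|v'\|^2-|\langle v',v\rangle|^2}{\|v\|^4}\ \geq\ 0 .
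\end{equation}
By \eqref{formula}, the average $\bar a(x)=\int a(M,x)\,d\mu(M)$ is therefore non-negative.

We claim that $\bar a=0$ almost everywhere. Let $C$ be the constant of Lemma \ref{area}, and set
$$\gamma(M,x)=2\beta_1(M,x)+C\bigl(m(Mx)-m(x)\bigr).$$
By Lemma \ref{normal} and \eqref{lip}, this is a bounded cocycle. So its $\mu$-average $\bar\gamma$ is a bounded function, and it has integral zero by \eqref{mean}. Applying Lemma \ref{area} to $Mx$ in \eqref{defa}, we get
$$a(M,x)-\gamma(M,x)\ \leq\ K(x):=C(1+m(x))-\Phi(x)\qquad\text{for all }M\in G.$$
Let $P$ be the operator $P\varphi(x)=\int\varphi(Mx)\,d\mu(M)$, which preserves $\nu$-integrals. We integrate the last inequality against the $k$-th convolution power of $\mu$ and use the cocycle relation. This gives
$$\frac1k\sum_{l=0}^{k-1}P^l\bigl(\min(1,\bar a)-\bar\gamma\bigr)(x)\ \leq\ \frac{K(x)}k .$$
The left hand side is bounded uniformly in $k$ and $x$. Its upper limit as $k\to\infty$ is non-positive, and its integral equals $\int\min(1,\bar a)\,d\nu$ for every $k$. By Fatou's lemma this integral is zero, which proves the claim. No integrability of $K$ is needed.

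Take $x$ with $\bar a(x)=0$. The subharmonic function $\log\|v\|^2$ equals at $0$ its mean on the circle $|\zeta|=\tanh1$, so it is harmonic inside. By \eqref{curv}, $v'$ is then proportional to $v$. This means that $\partial_\zeta F_\zeta(p)$ does not depend on $p\in\Omega$. It vanishes at $\widetilde Z_1$, so $F_\zeta=F_0$ on $\Omega$ for small $\zeta$. Thus $F_0$ satisfies both
$$\partial_{\bar z}F_0=0\qquad\text{and}\qquad\partial_{\bar z}F_0=\zeta\,\partial_zF_0$$
with $\zeta\neq0$. Hence $\eta=0$, which contradicts $E(x)>0$. The Theorem is proved.

\medskip

Finally we deduce the Corollary. If the Veech group of $x$ is a lattice, so is the finite index subgroup $\Gamma$ which fixes $x$ with its singular points labelled. The map $M\Gamma\mapsto Mx$ sends the Haar probability measure of $G/\Gamma$ to an invariant probability measure on the stratum. By the Theorem, some $Mx$ has trivial holonomy, and therefore so does $x$. In genus at least two the set $\Sigma$ is non-empty by Gauss--Bonnet.

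\begin{remark}
The Corollary also holds when the ratios $\lambda$ may be negative, with the conclusion that the surface is a half-translation surface. Indeed, affine automorphisms lift to the double cover on which the sign of the holonomy is trivial. This cover is then a translation surface, so $\log|\lambda|$ vanishes on a subgroup of index at most two, hence identically.
\end{remark}

\end{document}
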